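\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\KKK}{\mathbb K}
\newcommand{\CC}{\mathcal C}
\newcommand{\Ss}{\mathcal S}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}
\newcommand{\step}[1]{\par\vspace*{2mm}\noindent\textsc{#1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

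\title[Intrinsic volumes of sets of convex functions]{Intrinsic volumes of sets of convex functions with applications to convex hulls of Langevin processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all intrinsic volumes of several compact sets of convex functions in $L^2[0,1]$. For the convex functions with zero integral and Lipschitz constant at most $1$, the answer is
$$
V_k=\frac1{k!}\left(\frac56\right)^k\frac{\pi^{(k+1)/2}}{2\Gamma\left(\frac32k+\frac32\right)}.
$$
Thus convexity multiplies the value found by Kabluchko and Zaporozhets for the Lipschitz ball by exactly $(5/6)^k/k!$. In probabilistic terms, we determine the expected volume of the convex hull of integrated Brownian motion in every dimension. The planar case is due to Reymbaut, Majumdar and Rosso. These results are the frictionless case of a renewal formula for the convex hull of a Langevin particle. The formula holds for every friction, duration and dimension, although the position of the particle is not Markov and its increments are not exchangeable. For large friction it returns the formulae of Gao, Vitale and Eldan for Brownian motion, with a first correction proportional to $\zeta(1/2)$.
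\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Intrinsic volumes}
Let $\kappa_j=\pi^{j/2}/\Gamma(\frac j2+1)$. The $r$-neighbourhood of a convex body $K\subset\R^n$ has volume $\sum_k\kappa_{n-k}V_k(K)r^{n-k}$, and this defines the \textit{intrinsic volumes} $V_k(K)$. For a convex subset $K$ of a Hilbert space one follows Sudakov and Chevet~\cite{chevet} and takes the supremum of $V_k$ over the finite-dimensional convex subsets of $K$.

Let $X$ be a centered Gaussian process on $[0,T]$ with continuous paths. Regard it as a curve in the Hilbert space of square integrable random variables, and let $K_X$ be the closed convex hull of this curve. Let $X^{(d)}$ be the process in $\R^d$ whose coordinates are independent copies of $X$. Tsirelson's theorem~\cite{tsirelson} (the case $d=k$) and Kubota's formula give
\begin{equation}\label{eq:tsirelson}
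\E V_k\bigl(\conv X^{(d)}[0,T]\bigr)=\binom dk\frac{\kappa_d}{\kappa_{d-k}}\,\frac{k!}{(2\pi)^{k/2}}\,V_k(K_X)<\infty,\qquad 1\le k\le d.
\end{equation}

Gao and Vitale~\cite{GV} found $V_k(K_X)=\kappa_k/k!$ for Brownian motion on $[0,1]$, and Gao~\cite{gao} found $\kappa_{k+1}/(2k!)$ for the Brownian bridge. Kabluchko and Zaporozhets~\cite{KZ} observed that the first formula is equivalent to Eldan's formula~\cite{eldan} for the Brownian convex hull, and they computed the intrinsic volumes of Lipschitz balls. Exact formulae in all dimensions have since been found for random walks and L\'evy processes~\cite{MW,VZ,BZ}; see~\cite{K26} for recent results on the Brownian hull. The formulae for expected volumes rest on the exchangeability of increments. We treat processes with differentiable paths, for which this symmetry is lost.

\subsection{Sets of convex functions}
Let $\KKK^\infty_{BM}$ and $\KKK^\infty_{BB}$ consist of the $1$-Lipschitz functions $\varphi$ on $[0,1]$ with $\varphi(0)=0$ and with $\int_0^1\varphi=0$, respectively. By~\cite{KZ}, as subsets of $L^2[0,1]$ they satisfy
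$$
V_k(\KKK^\infty_{BM})=\frac{\pi^{k/2}}{\Gamma\left(\frac32k+1\right)},\qquad
V_k(\KKK^\infty_{BB})=\frac{\pi^{(k+1)/2}}{2\Gamma\left(\frac32k+\frac32\right)}.
$$
We add a constraint on the second derivative and put
$$
\CC_{BM}=\{\varphi\in\KKK^\infty_{BM}\colon\varphi\text{ is convex}\},\qquad
\CC_{BB}=\{\varphi\in\KKK^\infty_{BB}\colon\varphi\text{ is convex}\}.
$$
The periodic analogue $\CC_{per}$ is the set of $1$-periodic functions $\varphi$ with $\int_0^1\varphi=0$ for which $\varphi(t)+t^2/2$ is convex on $\R$.

\subsection{Main results on intrinsic volumes}

\begin{theorem}\label{theo:convex}
For every $k\in\N$,
$$
V_k(\CC_{BM})=\frac{9\sqrt6}{20}\,\frac{(5/6)^k}{k!}\,V_k(\KKK^\infty_{BM}),\qquad
V_k(\CC_{BB})=\frac{(5/6)^k}{k!}\,V_k(\KKK^\infty_{BB}),
$$
$$
V_k(\CC_{per})=\left(\frac{\sqrt\pi}{12}\right)^{k+1}\frac{5^{k+1}+(-1)^k}{(k+1)!\,\Gamma\left(\frac32k+\frac32\right)}.
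$$
\end{theorem}

We derive this from a result on the \textit{Langevin process} with friction $\gamma\ge0$. Its position $X$ and velocity $U$ solve
$$
\dd X(t)=U(t)\,\dd t,\qquad \dd U(t)=-\gamma U(t)\,\dd t+\dd W(t),
$$
where $W$ is a standard Brownian motion. Write $Z=(X,U)$. We consider three centered Gaussian processes on $[0,T]$.
\begin{itemize}
\item The \textit{free} process $X_F$ starts from $Z(0)=(0,0)$. For $\gamma=0$ it is the integrated Brownian motion.
\item The \textit{pinned} process $X_P$ is $X_F$ conditioned on $U(T)=0$.
\item The \textit{loop} $X_L$ is the position of the bridge of $Z$ from $(0,u)$ to $(0,u)$. Here $u$ is random, with density proportional to the transition density from $(0,u)$ to itself in time $T$.
\end{itemize}
For $*\in\{F,P,L\}$ let $V_k^*(T)=V_k(K_{X_*})$. Define
$$
\psi(t)=\frac{1-\eee^{-\gamma t}}{\gamma},\qquad
\sigma(t)=\sqrt{\frac{1-\eee^{-2\gamma t}}{2\gamma}},\qquad
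g(t)=\frac{\psi(t)}{\sqrt t},
$$
$$
h(t)=\frac1{\gamma^2t^{3/2}}\left(\frac{1+\eee^{-\gamma t}}2-\frac{\gamma t}{\eee^{\gamma t}-1}\right),\qquad f(t)=g(t)-h(t).
$$
For $\gamma=0$ such expressions are understood as limits. In that case
\begin{equation}\label{eq:gamma0}
\sigma(t)=g(t)=\sqrt t,\qquad h(t)=\tfrac16\sqrt t,\qquad f(t)=\tfrac56\sqrt t.
\end{equation}
Convolutions are taken on $(0,\infty)$, and $f^{*k}$ is the $k$-th convolution power.

\begin{theorem}\label{theo:langevin}
For all $\gamma\ge0$, $T>0$ and $k\in\N$,
\begin{align}
V_k^F(T)&=\frac{\bigl(f^{*(k-1)}*V_1^F\bigr)(T)}{k!},\label{eq:F}\\
V_k^P(T)&=\frac{\bigl(f^{*k}*\sigma\bigr)(T)}{k!\,\sigma(T)},\label{eq:P}\\
V_k^L(T)&=\frac{f^{*(k+1)}(T)-(-h)^{*(k+1)}(T)}{(k+1)!\,g(T)}.\label{eq:L}
\end{align}
\end{theorem}

The last two formulae are explicit. The first reduces all intrinsic volumes to the one-dimensional quantity $V_1^F(T)=\sqrt{2\pi}\,\E\max_{[0,T]}X_F$. We evaluate this quantity only for $\gamma=0$, where it equals $\sqrt{3/8}\,T^{3/2}$.

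\begin{remark}
We shall see that $0\le h\le g/2$. As $\gamma\to\infty$, we have $\gamma f(t)\to t^{-1/2}$ and $\gamma h(t)\to0$, and both functions are bounded by $t^{-1/2}$. Hence $\gamma^kV_k^P(1)\to\kappa_k/k!$ and $\gamma^kV_k^L(1)\to\kappa_{k+1}/(2k!)$. These are the values of Gao and Vitale.
\end{remark}

\begin{remark}
Suppose that a signal from a convex set $K$ is observed in white noise of level $n^{-1/2}$. The expected maximal likelihood ratio equals $\sum_kV_k(K)(n/2\pi)^{k/2}$ by~\cite{tsirelson}, and its logarithm is the minimax regret of universal coding~\cite{mourtada}. For $K=\CC_{BM}$ or $\CC_{BB}$, Theorem~\ref{theo:convex} gives this regret exactly. By Stirling's formula it is asymptotic to $\frac56(25n)^{1/5}$.
\end{remark}

\subsection{Applications to convex hulls of Langevin processes}
Together with~\eqref{eq:tsirelson}, the theorems give all expected intrinsic volumes of the hulls of $X_*^{(d)}$. We single out two consequences.

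\begin{corollary}\label{cor:ibm}
For every $d\in\N$,
$$
\E\Vol_d\conv\left\{\int_0^tW^{(d)}(s)\,\dd s\colon0\le t\le1\right\}
=\frac{9\sqrt6}{20}\left(\frac5{12\sqrt2}\right)^d\frac{\kappa_d}{\Gamma\left(\frac32d+1\right)}.
$$
\end{corollary}

For $d=2$ this equals $5\sqrt6\,\pi/768$. The mean area and perimeter in the plane were obtained by Reymbaut, Majumdar and Rosso~\cite{RMR}. They used Cauchy's formulae, which reduce the planar problem to the maximum of one coordinate and its location. To our knowledge the result is new for all $d\ge3$. For $d=3$ the value is $5\sqrt{3\pi}/6804$.

\begin{corollary}\label{cor:milne}
Let $\gamma=1$, $d\ge2$ and $H_T=\conv W^{(d)}[0,T]$. As $T\to\infty$,
$$
\E\Vol_d\bigl(\conv X_P^{(d)}[0,T]\bigr)=\E\Vol_d(H_T)+\sqrt2\,\zeta(\tfrac12)\,\E V_{d-1}(H_T)+o\bigl(T^{(d-1)/2}\bigr).
$$
\end{corollary}

Since $2V_{d-1}$ is the surface area, inertia acts on the mean volume as if it removed a layer of thickness $|\zeta(\frac12)|/\sqrt2$ from the Brownian hull. This is the Milne extrapolation length, computed in dimension one by Marshall and Watson~\cite{MarW}.

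\subsection{Method}
As in~\cite{GV}, we approximate $K_X$ by simplices and sum over their faces. A $k$-face corresponds to a path which attains its minimum $k+1$ times. In the limit the velocity vanishes at each interior minimum, so the path regenerates there and the weight of the face factorizes (Sections~\ref{sec:min} and~\ref{sec:faces}). The volume of the face does not factorize, but it enters squared, and its square is given by a product of $2\times2$ matrices. The boundary term turns out to be an exact eigenvector of the averaged matrix, which leads to the scalar kernel $f$ (Section~\ref{sec:transfer}).

Several ingredients are classical. Splitting a Markov process at a minimum goes back to Williams and, in general form, to Millar~\cite{millar}. Rotating a loop to its minimum is the idea behind Vervaat's transform~\cite{vervaat}. The convex minorant of integrated Brownian motion was studied by Sinai~\cite{sinai}. For $\gamma=0$, the powers $t^{-1/4}$ and $t^{-3/4}$ met below also appear in the law of the time of the maximum found in~\cite{MRZ}.

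\section{The Langevin process seen from its minimum}\label{sec:min}

\subsection{Transition densities}
Let $\PP_z$ be the law of $Z$ started from $z=(x,u)$. We call $x$ the \textit{height} of $z$ and write $\check z=(x,-u)$. Put
$$
\mu(\dd u)=\eee^{-\gamma u^2}\dd u,\qquad m(\dd z)=\dd x\,\mu(\dd u),\qquad \Q=\int\PP_{(0,u)}\,\mu(\dd u).
$$
Let $p_t(z,z')$ be the transition density of $Z$ with respect to $m$. It is unchanged when both heights are shifted by the same amount. Let $\rho_t(u,u')$ be the transition density of $U$ with respect to Lebesgue measure. The conditional variance of $X(t)$ given $U(t)$ is a positive constant, so
\begin{equation}\label{eq:bound}
p_t(z,z')\,\eee^{-\gamma u'^2}\le C_t\,\rho_t(u,u')\le C_t'.
\end{equation}

Let $\bar p_t(z,z')$ be $p_t(z,z')$ times the probability that the bridge from $z$ to $z'$ satisfies $X\ge0$ on $[0,t]$. These kernels obey the Chapman--Kolmogorov equation. Under $\Q$, the path of $U$ on $[0,t]$ is invariant under $U(s)\mapsto-U(t-s)$. We refer to this as \textit{time reversal}. It gives
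\begin{equation}\label{eq:dual}
p_t(z,z')=p_t(\check z',\check z),\qquad \bar p_t(z,z')=\bar p_t(\check z',\check z).
\end{equation}

The normalizing constants of our three processes are
\begin{equation}\label{eq:norm}
N_F=1,\qquad N_P=\frac1{\sqrt{2\pi}\,\sigma(T)},\qquad N_L=\frac1{\psi(T)\sqrt{2\pi T}}.
\end{equation}
Here $N_P=\rho_T(0,0)$ and $N_L=\int p_T((0,u),(0,u))\,\mu(\dd u)$. To evaluate $N_L$, note that under $\PP_{(0,u)}$ we have $U(T)-u=W(T)-\gamma X(T)$ and $X(T)=u\psi(T)+X_F(T)$. So $N_L$ is the integral over $u$ of the density of $(X_F(T),W(T))$ at $(-u\psi(T),0)$.

\begin{lemma}\label{lem:basic}
The following hold almost surely.
\begin{enumerate}
\item[(i)] Under $\PP_z$, the minimum of $X$ on $[0,t]$ is attained only once.
\item[(ii)] Under $\PP_{(0,0)}$, the process $X$ takes both signs on every interval $(0,\varepsilon)$.
\item[(iii)] A bridge between two states of positive height has $\min X\ne0$.
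\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds for every continuous Gaussian process whose increments have positive variance~\cite[Lemma~2.6]{KP}. Part (ii) follows from symmetry and Blumenthal's law. For (iii), write the bridge as $X(s)=\xi s^2(t-s)^2+\tilde X(s)$, where $\xi$ is a non-degenerate Gaussian variable independent of $\tilde X$. This is possible because $s^2(t-s)^2$ belongs to the Cameron--Martin space. Given $\tilde X$, at most one value of $\xi$ makes the minimum vanish.
\end{proof}

\subsection{Splitting at the minimum}
For a path on $[0,t]$, let $\tau$ be the time of the minimum of $X$. Let $Z^-$ and $Z^+$ be the states $Z(0)$ and $Z(t)$, with heights measured from $X(\tau)$.

\begin{lemma}\label{lem:split}
There are finite measures $q_s$, $s>0$, on the states of positive height such that
\begin{equation}\label{eq:entrance}
q_t(\dd z)=\left(\int q_s(\dd y)\,\bar p_{t-s}(y,z)\right)m(\dd z),\qquad 0<s<t,
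\end{equation}
and such that for every $t>0$,
\begin{equation}\label{eq:split}
\Q\bigl(\tau\in\dd s,\ \check Z^-\in\dd y,\ Z^+\in\dd z\bigr)=\dd s\,q_s(\dd y)\,q_{t-s}(\dd z),\qquad 0<s<t.
\end{equation}
\end{lemma}

\begin{proof}
The process $R(s)=(X(s)-\min_{[0,s]}X,\,U(s))$ is a continuous strong Markov process. By Lemma~\ref{lem:basic}(ii), when started from rest, $X$ has an interior minimum on arbitrarily short intervals $[0,\varepsilon]$. So $(0,0)$ is a regular and instantaneous point for $R$. Let $\mathcal L$ be a local time at this point and $\mathbf n$ the corresponding It\^o excursion measure; see~\cite[Chapter~IV]{bertoin}. Define
$$
q_s(\dd z)=\mathbf n\bigl(R(s)\in\dd z,\ R\text{ has positive height on }(0,s]\bigr).
$$
This measure is finite. The Markov property under $\mathbf n$ and Lemma~\ref{lem:basic}(iii) give~\eqref{eq:entrance}.

We have $\tau=s\in(0,t)$ exactly when an excursion starts at time $s$ and keeps positive height up to time $t$. By the compensation formula, the left-hand side of~\eqref{eq:split} equals $\Lambda(\dd s,\dd y)\,q_{t-s}(\dd z)$, where
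$$
\Lambda(\dd s,\dd y)=\Q\bigl[\dd\mathcal L(s);\ (-X(s),-U(0))\in\dd y\bigr]
$$
does not depend on $t$.

Put $\Pi(\dd s,\dd z)=\dd s\,q_s(\dd z)$. If $t$ is also integrated against Lebesgue measure, the pair $((\tau,\check Z^-),(t-\tau,Z^+))$ has distribution $\Lambda\otimes\Pi$ on $\{0<\tau<t\}$. By time reversal this measure is symmetric. Since $\Pi$ is $\sigma$-finite and non-zero, $\Lambda=C\Pi$ for some $C\in[0,\infty]$. Now $\int_0^1\Q(0<\tau<t)\,\dd t$ is positive. It is finite because
\begin{equation}\label{eq:zero}
\int_\R\PP_{(0,u)}\bigl(U\text{ has a zero in }[0,t]\bigr)\,\dd u<\infty\qquad\text{for all }t>0.
\end{equation}
Hence $0<C<\infty$, and rescaling the local time makes $C=1$.
\end{proof}

Denote the density in~\eqref{eq:entrance} by $q_t(z)$. It is defined at every state of non-negative height and does not depend on $s$. We introduce four weights:
\begin{align*}
a(t)&=\int q_t(z)\,m(\dd z),& b(t)&=\int_0^\infty q_t(x,0)\,\dd x,\\
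c(t)&=\int q_t(0,u)\,\mu(\dd u),& w(t)&=\int q_s(\check z)\,q_{t-s}(z)\,m(\dd z).
\end{align*}
By~\eqref{eq:dual} and~\eqref{eq:entrance}, the last integral is the same for all $s\in(0,t)$.

\section{An integral formula for the intrinsic volumes}\label{sec:faces}

For $\bt=(t_0,\dots,t_k)$ with $0\le t_0\le\dots\le t_k\le T$, put $\ell_i=t_i-t_{i-1}$ for $1\le i\le k$, and $\ell_0=T-t_k+t_0$. Let
$$
D_*(\bt)=\det\Cov\bigl(X_*(t_i)-X_*(t_{i-1})\bigr)_{1\le i\le k},
$$
with $D_*=1$ for $k=0$. Let $\Ss$ be the set of $\bt$ with $0<t_0<\dots<t_k<T$. In the case $*=F$ we also allow $t_k=T$. Define measures on $\Ss$ by
\begin{align*}
\theta_F(\dd\bt)&=b(t_0)\prod_{i=1}^{k-1}w(\ell_i)\,\dd t_0\cdots\dd t_{k-1}\,\bigl[w(\ell_k)a(T-t_k)\,\dd t_k+c(\ell_k)\,\delta_T(\dd t_k)\bigr],\\
\theta_P(\dd\bt)&=\frac1{N_P}\,b(t_0)\prod_{i=1}^kw(\ell_i)\,b(T-t_k)\,\dd\bt,\qquad
\theta_L(\dd\bt)=\frac1{N_L}\prod_{i=0}^kw(\ell_i)\,\dd\bt.
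\end{align*}

\begin{proposition}\label{prop:integral}
For $k\ge1$, and also for $k=0$ if $*\in\{P,L\}$,
$$
V_k^*(T)=\frac{(2\pi)^{k/2}}{k!}\int_\Ss D_*(\bt)\,\theta_*(\dd\bt).
$$
\end{proposition}

The rest of this section contains the proof.

\subsection{Discretization}
Let $S_n$ be the grid of multiples of $2^{-n}T$ in $[0,T]$. For the loop we identify $T$ with $0$. The set $K_n=\conv\{X_*(s)\colon s\in S_n\}$ is a simplex. By~\eqref{eq:tsirelson} and monotone convergence, $V_k(K_n)\to V_k^*(T)$.

The $k$-th intrinsic volume of a polytope is the sum over its $k$-faces of volume times external angle~\cite[Section~4.2]{schneider}. The face of $K_n$ with vertex times $t_0<\dots<t_k$ has volume $\sqrt{D_*(\bt)}/k!$. Its external angle is
$$
\mathrm{ext}_n(\bt)=\PP\bigl(X_*(s)\ge X_*(t_0)\text{ for all }s\in S_n\bigm|X_*(t_0)=\dots=X_*(t_k)\bigr).
$$
Multiply it by the density of the increments at zero to obtain the \textit{face weight}
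$$
\theta_n(\bt)=(2\pi)^{-k/2}D_*(\bt)^{-1/2}\,\mathrm{ext}_n(\bt).
$$
Then
\begin{equation}\label{eq:discrete}
V_k(K_n)=\frac{(2\pi)^{k/2}}{k!}\sum_\bt D_*(\bt)\,\theta_n(\bt).
\end{equation}

Measure all heights from $X_*(t_0)$. The Markov property of $Z$ gives
\begin{equation}\label{eq:chain}
N_*\,\theta_n(\bt)=\int\prod_{j=1}^{2^n}p_{2^{-n}T}(z_{j-1},z_j).
\end{equation}
In this integral the heights at the times $t_i$ are zero, and the other heights are integrated over $[0,\infty)$. The velocities are integrated against $\mu$, subject to $u_0=0$ in case $F$, to $u_0=u_{2^n}=0$ in case $P$, and to $z_{2^n}=z_0$ in case $L$.

The measures $\nu_n=\sum_\bt D_*(\bt)\theta_n(\bt)\delta_\bt$ on the closed simplex have bounded mass. Let $\nu$ be a subsequential weak limit. It suffices to show that $\nu=D_*\theta_*$ on $\Ss$ and that $\nu$ has no mass outside $\Ss$. By a \textit{block} we mean a closed interval whose endpoints lie in $S_n$ for large $n$.

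\subsection{Faces with separated vertices}\label{subsec:separated}
Take disjoint blocks $J_0<\dots<J_k$ in $(0,T)$. In case $F$ the block $J_k$ may also contain $T$. Let $\varphi_i$ be continuous functions supported in the interior of $J_i$ relative to $[0,T]$. Since $D_*$ is continuous, it is enough to prove that
\begin{equation}\label{eq:vague}
\sum_\bt\theta_n(\bt)\prod_i\varphi_i(t_i)\longrightarrow\int\prod_i\varphi_i(t_i)\,\theta_*(\dd\bt).
\end{equation}

Let $r_0,\dots,r_{k+1}$ be the lengths of the gaps left by the blocks in $[0,T]$. On each block run a path distributed according to $\Q$. Let $\tau_i^n$ be the time of its minimum over the grid. Let $y_i^n$ and $z_i^n$ be its first and last states, with heights measured from that minimum. Let $\bar p^{\,n}$ be the analogue of $\bar p$ in which $X\ge0$ is required only on the grid. By~\eqref{eq:chain}, the left-hand side of~\eqref{eq:vague} equals
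\begin{equation}\label{eq:blocks}
\frac1{N_*}\int\prod_{i=0}^k\varphi_i(\tau_i^n)\prod_{i=1}^k\bar p^{\,n}_{r_i}(z_{i-1}^n,y_i^n)\ \Xi_*^n\ \dd\Q^{\otimes(k+1)},
\end{equation}
where
\begin{align*}
\Xi_F^n&=\int_0^\infty\bar p^{\,n}_{r_0}((x,0),y_0^n)\,\dd x\cdot\int\bar p^{\,n}_{r_{k+1}}(z_k^n,z)\,m(\dd z),\\
\Xi_P^n&=\int_0^\infty\bar p^{\,n}_{r_0}((x,0),y_0^n)\,\dd x\cdot\int_0^\infty\bar p^{\,n}_{r_{k+1}}(z_k^n,(x,0))\,\dd x,\\
\Xi_L^n&=\bar p^{\,n}_{r_{k+1}+r_0}(z_k^n,y_0^n).
\end{align*}
The second factor of $\Xi_F^n$ is omitted if $T\in J_k$.

By Lemma~\ref{lem:basic}(i), the triples $(\tau_i^n,y_i^n,z_i^n)$ converge almost everywhere to their continuous-time versions $(\tau_i,y_i,z_i)$. Where all $\varphi_i(\tau_i)\ne0$, the limiting states which occur in~\eqref{eq:blocks} have positive height. A bridge is a centered bridge plus a linear function of its end states. So Lemma~\ref{lem:basic}(iii) shows that the integrand converges to the same expression without the index $n$.

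The convergence is dominated. If $T\notin J_i$ and $\varphi_i(\tau_i^n)\ne0$, then the velocity vanishes somewhere in $J_i$. By~\eqref{eq:bound}, the factor leading into $J_i$, times $\mu(\dd u)$, is at most $C\,\dd u$, and~\eqref{eq:zero} applies. If $T\in J_k$, we bound the factor leading into $J_k$ by $C\rho_{r_k}$, which is integrable. The second factors of $\Xi_F^n$ and $\Xi_P^n$ are bounded.

Now apply~\eqref{eq:split} to each block. A gap between two interior minima contributes
$$
\iint q_s(\dd z)\,\bar p_{r_i}(z,\check y)\,q_{s'}(\dd y)=w(s+r_i+s')=w(\ell_i).
$$
In the same way, by~\eqref{eq:dual} and~\eqref{eq:entrance}, the factors $\Xi_F,\Xi_P,\Xi_L$ give $b(t_0)a(T-t_k)$, $b(t_0)b(T-t_k)$ and $w(\ell_0)$. Finally, on $\{\tau_k=T\}$ the state $y_k$ has density $\int\bar p_{|J_k|}(y,(0,u))\,\mu(\dd u)$ with respect to $m(\dd y)$. This produces the weight $c(\ell_k)$ and proves~\eqref{eq:vague}.

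\subsection{Faces with colliding vertices}\label{subsec:colliding}
We show that $\nu$ has no mass outside $\Ss$. This needs a proof, since the statement can fail for a smooth curve.

\step{Step 1: Reduction to $\gamma=0$.}
By Girsanov's theorem, the law of $U$ has density
$$
\exp\left(-\frac\gamma2\bigl(U(T)^2-U(0)^2-T\bigr)-\frac{\gamma^2}2\int_0^TU(s)^2\,\dd s\right)
$$
with respect to its law for $\gamma=0$. In all three cases $U(0)=0$ or $U(0)=U(T)$. So the law of $X_*$ has density $C\eee^{-\Phi}$ with respect to its law for $\gamma=0$, where $\Phi\ge0$ is a quadratic form. Hence its finite-dimensional densities are at most $C$ times those for $\gamma=0$, and its covariance is smaller. Therefore $\nu_n$ is at most $C$ times the corresponding measure for $\gamma=0$. We assume $\gamma=0$ for the rest of this section.

\step{Step 2: One cluster.}
For a block $J$ and grid times $\bs=(s_0<\dots<s_j)$ in $J$, let $\theta_n^{J,u}(\bs)$ be the face weight of the integrated Brownian motion on $J$ with initial velocity $u$. That is, it is the density of the increments at zero times the conditional probability that the common value is the minimum over $S_n\cap J$. Let $\overline W_i$ be the average of $W$ over $[s_{i-1},s_i]$, and put
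$$
D'(\bs)=\prod_{i=1}^j(s_i-s_{i-1})^2\cdot\det\Cov\bigl(\overline W_{i+1}-\overline W_i\bigr)_{1\le i<j}.
$$
We claim that for $j\ge1$,
\begin{equation}\label{eq:cluster}
\lim_{\delta\to0}\limsup_{n\to\infty}\sum_{\diam\bs<\delta}D'(\bs)\int_\R\theta_n^{J,u}(\bs)\,\dd u=0.
\end{equation}

Let $j=1$. Changing $u$ adds a linear function to the path. Hence
\begin{equation}\label{eq:edge}
(s_1-s_0)\int_\R\theta_n^{J,u}(s_0,s_1)\,\dd u=\PP\bigl([s_0,s_1]\text{ is an edge}\bigr),
\end{equation}
where the edges are the linearity intervals of the convex minorant of $X$ restricted to $S_n\cap J$. So the sum in~\eqref{eq:cluster} is the expected total length of the edges shorter than $\delta$.

The discrete minorants converge uniformly to the convex minorant of $X$ on $J$. Their vertices can therefore accumulate only on the closed set $\mathcal T$ where $X$ touches its minorant. By Fatou's lemma, the upper limit in~\eqref{eq:cluster} is at most $\int_J\PP(\operatorname{dist}(r,\mathcal T)\le\delta)\,\dd r$. If an interior point $r$ belongs to $\mathcal T$, the path stays above its tangent at $r$. By Lemma~\ref{lem:basic}(ii),
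\begin{equation}\label{eq:contact}
\PP(r\in\mathcal T)=0.
\end{equation}
This proves~\eqref{eq:cluster} for $j=1$.

Let $j\ge2$, and let $\delta/T$ be a small power of $\frac12$. Choose $O(1/\delta)$ blocks $I\subset J$ of length $2\delta$ such that every $\bs$ in the sum lies in one of them. Dropping the constraints outside $I$ gives $\int\theta_n^{J,u}\,\dd u\le\int\theta_n^{I,u}\,\dd u$, because Lebesgue measure is invariant for $U$.

Apply~\eqref{eq:discrete} to the integrated Brownian motion on $I$ whose initial velocity is $N(0,\omega^2)$. Its Gram determinants are at least $\omega^2D'(\bs)$. Its convex hull lies in the orthogonal product of a segment of length $2\delta\omega$ and the hull of the free process on $[0,2\delta]$. Thus
$$
\omega\sum_{\bs\subset I}D'(\bs)\int_\R\eee^{-u^2/(2\omega^2)}\theta_n^{I,u}(\bs)\,\dd u\le C\bigl(V_j^F(2\delta)+2\delta\omega\,V_{j-1}^F(2\delta)\bigr).
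$$
Divide by $\omega$, let $\omega\to\infty$ and sum over $I$. The sum in~\eqref{eq:cluster} is at most $CV_{j-1}^F(2\delta)$, which is $O(\delta^{3(j-1)/2})$ by scaling.

\step{Step 3: Several clusters.}
By~\eqref{eq:chain}, in case $L$ the measure $\nu_n$ is invariant under rotations of the circular grid. So $\nu$ is rotation invariant and does not charge tuples containing $0$ or $T$. We discard such tuples. Call the endpoint $0$ \textit{pinned} in cases $F$ and $P$, and call $T$ pinned in case $P$.

Let $\bt^\circ\notin\Ss$. Surround the distinct values of its coordinates by disjoint blocks $J_i$. A block should contain $0$ or $T$ only if that is the value it surrounds. The coincidences in $\bt^\circ$ split any tuple $\bt$ into groups $\bs^i$. Let $G_\delta$ be the relatively open set of tuples such that each $\bs^i$ lies in the relative interior of $J_i$, has diameter less than $\delta$, and is closer than $\delta$ to the pinned endpoint if $J_i$ contains one. Then $\bt^\circ\in\bigcap_\delta G_\delta$, and only countably many such intersections occur. It therefore suffices to prove that
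\begin{equation}\label{eq:G}
\lim_{\delta\to0}\limsup_{n\to\infty}\nu_n(G_\delta)=0.
\end{equation}

Fischer's inequality for Gram determinants gives $D_*(\bt)\le C\prod_iD_*(\bs^i)$. The increments of the velocity are those of a Brownian motion or a Brownian bridge. So the same inequality gives $D_*(\bs^i)\le CD'(\bs^i)$.

In~\eqref{eq:chain}, drop the constraints in the gaps between the blocks. Use~\eqref{eq:bound} to bound the kernel leading into a block by $C\rho$ if the block carries a single time and has no pinned endpoint, and by a constant otherwise. Then sum and integrate over the blocks from right to left. In case $L$ some group has several times, and we cut the circle just before its block. We find that $\nu_n(G_\delta)$ is at most a constant times a product with one factor for each block:
\begin{itemize}
\item A single time in a block without a pinned endpoint gives $1$.
\item Several times in such a block give the sum in~\eqref{eq:cluster}.
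\item A single time near a pinned endpoint gives the probability that the free process has its grid minimum over the block before time $\delta$. This vanishes in the limit~\eqref{eq:G}, by Lemma~\ref{lem:basic}(i) and (ii).
\item A group of $j+1\ge2$ times near a pinned endpoint gives at most $CV_j^F(\delta)$, by~\eqref{eq:discrete} and $D_P\le D_F$.
\end{itemize}
At the pinned endpoint $T$ we first reverse time. Since $\bt^\circ\notin\Ss$, at least one factor is not of the first kind. This proves~\eqref{eq:G} and Proposition~\ref{prop:integral}. \hfill$\Box$

\section{The transfer matrix: Proof of Theorem~\ref{theo:langevin}}\label{sec:transfer}

\subsection{The weights $b$ and $w$}
Take $k=0$ in Proposition~\ref{prop:integral}. Since $V_0=1$, we get $(b*b)(T)=N_P$ and $Tw(T)=N_L$. By~\eqref{eq:norm},
\begin{equation}\label{eq:bw}
b*b=\frac1{\sqrt{2\pi}\,\sigma},\qquad w(t)=\frac1{\sqrt{2\pi}\,t^{3/2}\psi(t)}.
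\end{equation}

\subsection{The Gram determinants}
We compute for $\gamma>0$; the identities extend to $\gamma=0$ by continuity. Fix $t$ and put $E=\eee^{-\gamma t}$, so that $\sigma^2=\psi(1+E)/2$. Under $\PP_{(0,u)}$, the event $Z(t)=(0,v)$ means that
$$
W(t)=v-u,\qquad \int_0^t\eee^{-\gamma(t-s)}\,\dd W(s)=v-Eu.
$$
These two variables have variances $t$ and $\sigma^2$ and covariance $\psi$. So the transition density from $(0,u)$ to $(0,v)$ with respect to Lebesgue measure is
\begin{equation}\label{eq:kernel}
\frac1{2\pi\sqrt\Delta}\exp\left(-\frac12\bigl[(A-\gamma)u^2+2Buv+(A+\gamma)v^2\bigr]\right),
\end{equation}
where the functions $\Delta,A,B$ of $t$ satisfy
\begin{equation}\label{eq:AB}
\Delta=\frac{t\sigma^2-\psi^2}{\gamma^2},\quad
\Delta B=\frac{\sigma^2-tE}{\gamma^2},\quad
\Delta(A+B)=\frac{t\psi^2}2,\quad
A-B=\frac{1+E}\psi.
\end{equation}
In particular $0\le B\le A$. Put $\chi=1-\gamma\sigma^2=(1+E^2)/2$ and
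$$
M=\Delta\begin{pmatrix}A&A^2-B^2\\1&A\end{pmatrix}
=\Delta\begin{pmatrix}1&A\\0&1\end{pmatrix}\begin{pmatrix}0&-B^2\\1&0\end{pmatrix}\begin{pmatrix}1&A\\0&1\end{pmatrix}.
$$

\begin{lemma}\label{lem:gram}
For $\bt\in\Ss$ and $M_i=M(\ell_i)$,
\begin{align*}
D_F(\bt)&=\bigl(\sigma^2(t_0),\chi(t_0)\bigr)\,M_1\cdots M_k\begin{pmatrix}\gamma\\1\end{pmatrix},\\
D_P(\bt)&=\frac1{\sigma^2(T)}\bigl(\sigma^2(t_0),\chi(t_0)\bigr)\,M_1\cdots M_k\begin{pmatrix}\chi(T-t_k)\\\sigma^2(T-t_k)\end{pmatrix},\\
D_L(\bt)&=2\pi N_L^2\Bigl(\tr(M_0\cdots M_k)-2\prod_{i=0}^k(-\Delta B)(\ell_i)\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
The density of the increments at zero is $(2\pi)^{-k/2}D_*^{-1/2}$. It is also $N_*^{-1}$ times the integral, over the velocities $v_0,\dots,v_k$ at the times $t_i$, of a product of kernels~\eqref{eq:kernel}. In cases $F$ and $P$ there is an extra factor $\rho_{t_0}(0,v_0)$. In case $P$ there is also a factor $\rho_{T-t_k}(v_k,0)$.

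This is a Gaussian integral. Its matrix $G$ is the sum of the matrices $\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)(\ell_i)$ placed on consecutive pairs of velocities, cyclically in case $L$. In cases $F$ and $P$ we must add
$$
\alpha_0=\sigma^{-2}(t_0)-\gamma=(\chi/\sigma^2)(t_0)
$$
to the first diagonal entry. To the last one we add $\alpha_1=\gamma$ in case $F$, and $\alpha_1=(\chi/\sigma^2)(T-t_k)$ in case $P$. Evaluating the integral gives
$$
D_*=C_*\prod_i\Delta(\ell_i)\,\det G,
$$
with $C_F=\sigma^2(t_0)$, $C_P=\sigma^2(t_0)\sigma^2(T-t_k)/\sigma^2(T)$ and $C_L=2\pi N_L^2$.

In view of the factorization of $M$, the three-term recursion for tridiagonal determinants and its periodic version read
$$
\det G=(1,\alpha_0)\prod_{i=1}^k\frac{M_i}{\Delta(\ell_i)}\begin{pmatrix}\alpha_1\\1\end{pmatrix},\qquad
\det G=\tr\prod_{i=0}^k\frac{M_i}{\Delta(\ell_i)}-2\prod_{i=0}^k\bigl(-B(\ell_i)\bigr).
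$$
The lemma follows.
\end{proof}

\subsection{The eigenvector}
Define the matrix $\mathbf F=\sqrt{2\pi}\,wM$ and the row vector $\mathbf r=(b\sigma^2,b\chi)$. By~\eqref{eq:bw} and~\eqref{eq:AB}, we have $\sqrt{2\pi}\,w\Delta B=h$ and
$$
\mathbf F=\begin{pmatrix}\frac12g-h&f_2\\f_0&\frac12g-h\end{pmatrix},\qquad
f_2=\frac{1+E}{2\sqrt t},\qquad f_0=\frac1{\gamma^2}\left(f_2-\frac\psi{t^{3/2}}\right).
$$
All entries are non-negative, and $0\le h\le g/2$. We denote Laplace transforms by a hat.

\begin{lemma}\label{lem:eigen}
For $\lambda>0$, the eigenvalues of $\hat{\mathbf F}(\lambda)$ are $\hat f(\lambda)$ and $-\hat h(\lambda)$. Moreover, $\mathbf r*\mathbf F=f*\mathbf r$ almost everywhere.
\end{lemma}

\begin{proof}
Put $x=\sqrt\lambda$, $y=\sqrt{\lambda+\gamma}$ and $\eta=(x+y)^2$. Then $\gamma=(y-x)(y+x)$, and the transform of $t^{-3/2}\psi$ is $2\sqrt\pi/(x+y)$. Hence
$$
\hat g=\frac{\sqrt\pi}{xy(x+y)},\qquad
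\hat f_2=\frac{\sqrt\pi\,(x+y)}{2xy}=\frac{\eta\hat g}2,\qquad
\hat f_0=\frac{\sqrt\pi}{2xy(x+y)^3}=\frac{\hat g}{2\eta}.
$$
It follows that
$$
\hat{\mathbf F}=\frac{\hat g}2\begin{pmatrix}1&\eta\\1/\eta&1\end{pmatrix}-\hat h\,I.
$$
The eigenvalues are $\hat g-\hat h=\hat f$ and $-\hat h$, and $(1,\eta)$ is a left eigenvector for $\hat f$.

It remains to show that $\hat{\mathbf r}$ is proportional to $(1,\eta)$. Let $\gamma>0$. By~\eqref{eq:bw}, $\hat b(\lambda)^2$ is a constant multiple of the beta function $\mathrm B(\frac\lambda{2\gamma},\frac12)$. Therefore $\hat b(\lambda+2\gamma)=\frac xy\,\hat b(\lambda)$, and
$$
\hat{\mathbf r}=\hat b\cdot\left(\frac{1-x/y}{2\gamma},\ \frac{1+x/y}2\right)=\frac{\hat b}{2y(x+y)}\,(1,\eta).
$$
For $\gamma=0$ we have $\eta=4\lambda$, and~\eqref{eq:bw} gives
\begin{equation}\label{eq:r0}
\hat b=(2\lambda)^{-1/4},\qquad \hat{\mathbf r}=(-\hat b',\hat b)=(2\lambda)^{-1/4}\left(\frac1{4\lambda},1\right).
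\end{equation}
This vector is again proportional to $(1,\eta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:langevin}}
Insert Lemma~\ref{lem:gram} into Proposition~\ref{prop:integral}.

\step{Case $*=F$.}
We obtain
\begin{equation}\label{eq:Fmatrix}
k!\,V_k^F=\mathbf r*\mathbf F^{*(k-1)}*\bigl(\mathbf F*a+\sqrt{2\pi}\,cM\bigr)\begin{pmatrix}\gamma\\1\end{pmatrix}.
\end{equation}
By Lemma~\ref{lem:eigen}, $\mathbf r*\mathbf F^{*(k-1)}=f^{*(k-1)}*\mathbf r$. Comparing with the case $k=1$ gives~\eqref{eq:F}.

\step{Case $*=P$.}
Since $N_P\,\sigma^2(T)=\sigma(T)/\sqrt{2\pi}$, we obtain
$$
k!\,\sigma V_k^P=\sqrt{2\pi}\ \mathbf r*\mathbf F^{*k}*\begin{pmatrix}b\chi\\b\sigma^2\end{pmatrix}.
$$
For $k=0$ the left-hand side is $\sigma$. Lemma~\ref{lem:eigen} now gives~\eqref{eq:P}.

\step{Case $*=L$.}
The integrand depends only on $\ell_0,\dots,\ell_k$ and is invariant under their cyclic permutations. Integration over $t_0$ produces the factor $\ell_0$, which by this symmetry may be replaced by $T/(k+1)$. Since $\sqrt{2\pi}\,N_LT=1/g(T)$, we get
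$$
(k+1)!\,g\,V_k^L=\tr\mathbf F^{*(k+1)}-2(-h)^{*(k+1)}.
$$
By Lemma~\ref{lem:eigen}, the continuous functions $\tr\mathbf F^{*(k+1)}$ and $f^{*(k+1)}+(-h)^{*(k+1)}$ have the same Laplace transform. This proves~\eqref{eq:L}. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor:milne}}
Let $\gamma=1$ and write $f(t)=t^{-1/2}+\varepsilon(t)$. Then
$$
\varepsilon(t)=-\frac{\eee^{-t}}{\sqrt t}+\frac{1-\eee^{-t}}{2t^{3/2}}+\frac1{\sqrt t}\left(\frac1{\eee^t-1}-\frac1t\right).
$$
The three terms are integrable, with integrals $-\sqrt\pi$, $\sqrt\pi$ and $\sqrt\pi\,\zeta(\frac12)$. We have $|\sqrt2\,\sigma(t)-1|\le\eee^{-2t}$ and $f^{*d}(t)\le Ct^{d/2-1}$. So~\eqref{eq:P} gives
$$
d!\,V_d^P(T)=(f^{*d}*1)(T)+O(T^{d/2-1}).
$$
Expand $f^{*d}$ by the binomial formula and use $((t^{-1/2})^{*j}*1)(T)=\kappa_jT^{j/2}$. By dominated convergence,
$$
V_d^P(T)=\frac{\kappa_d}{d!}\,T^{d/2}+\sqrt\pi\,\zeta(\tfrac12)\,\frac{\kappa_{d-1}}{(d-1)!}\,T^{(d-1)/2}+o\bigl(T^{(d-1)/2}\bigr).
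$$
Now apply~\eqref{eq:tsirelson} to $X_P$ and to $W$, using the formula of Gao and Vitale. \hfill$\Box$

\section{The frictionless case: Proof of Theorem~\ref{theo:convex} and Corollary~\ref{cor:ibm}}

Throughout this section $\gamma=0$.

\subsection{The first intrinsic volume of the free process}
The next value is equivalent to the mean perimeter found in~\cite{RMR}. For completeness we derive it from the following formula of McKean~\cite{mckean}. Under $\PP_{(0,v)}$ with $v>0$, let $T_0$ be the first positive zero of $X$. Then $(T_0,|U(T_0)|)$ has density
\begin{equation}\label{eq:mckean}
\frac{\sqrt3\,u}{\pi t^2}\exp\left(-\frac{2(u^2-uv+v^2)}t\right)\erf\sqrt{\frac{6uv}t},\qquad t,u>0.
\end{equation}

\begin{proposition}\label{prop:V1}
We have $V_1^F(T)=\sqrt{3/8}\,T^{3/2}$.
\end{proposition}

\begin{proof}
We determine the weights $a$ and $c$ and then use~\eqref{eq:Fmatrix}.

\step{Step 1.}
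We show that $p_0:=\PP(X_F(t)\ge tX_F(1)\text{ for all }t\le1)$ equals $\frac14$.

Put $Y(t)=X_F(t)/t$. By scaling, $p_0$ is the probability that $Y$ is at its running minimum at any given time. For $v>0$, the first positive zero $T_0$ of $X_F(t)+vt$ is the first time when $Y=-v$. At that time $|Y'|=|U(T_0)|/T_0$. Since $Y'(t)\ne0$ a.s.\ for each $t$, the change of variables $v=-\min_{(0,t]}Y$ gives
\begin{align*}
p_0&=\int_0^\infty\E_{(0,v)}\left[\frac{T_0}{|U(T_0)|};\ T_0\le1\right]\dd v\\
&=\frac{\sqrt3}\pi\int_0^\infty\!\!\int_0^\infty\eee^{-2(u^2-uv+v^2)}\erf\sqrt{6uv}\ \dd u\,\dd v.
\end{align*}
Substitute $u=r\eee^s$, $v=r\eee^{-s}$, and put $Q=4\cosh2s-2$. Then
$$
\int_0^\infty2r\,\eee^{-Qr^2}\erf(\sqrt6\,r)\,\dd r=\frac{\sqrt6}{Q\sqrt{Q+6}}=\frac{\sqrt3}{4\cosh3s}.
$$
Since $\int_\R\dd s/\cosh3s=\pi/3$, we get $p_0=\frac14$.

\step{Step 2.}
The Brownian scaling $(t,x,u)\mapsto(\varepsilon t,\varepsilon^{3/2}x,\varepsilon^{1/2}u)$ multiplies the measure $\dd t\,\dd\Q$ by $\varepsilon^{3/2}$. In the proof of Lemma~\ref{lem:split}, the measure $\Pi\otimes\Pi$ appeared as an image of $\dd t\,\dd\Q$. So $\Pi$ is homogeneous of degree $\frac34$, that is,
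$$
q_{\varepsilon t}(\varepsilon^{3/2}x,\varepsilon^{1/2}u)=\varepsilon^{-9/4}q_t(x,u).
$$
This holds almost everywhere, and then everywhere by~\eqref{eq:entrance}. Hence, with constants $\alpha\in(0,\infty)$ and $\beta\in[0,\infty]$,
$$
a(t)=\frac{\alpha\,t^{-1/4}}{\Gamma(3/4)},\qquad c(t)=\frac{\beta\,t^{-7/4}}{\Gamma(1/4)}.
$$

\step{Step 3.}
Let $T=1$ and fix a non-dyadic $r\in(0,1)$. Let $[s_n,t_n]$ be the edge of the discrete convex minorant of $X_F$ which covers $r$. Its law is given by~\eqref{eq:edge}. Consider a weak limit of these laws. By~\eqref{eq:contact}, it is carried by $[0,r)\times(r,1]$.

If the path stays above its chord, then $[s_n,t_n]=[0,1]$. Otherwise $(s_n,t_n)$ eventually stays away from the corner $(0,1)$. So the corner has mass $p_0$.

Away from the corner, the argument of Section~\ref{subsec:separated} applies to $\int\theta_n^{[0,1],u}\,\dd u$. Both end velocities are now integrated. By time reversal, the left end contributes the weights $a$ and $c$ just as the right end does. Since the total mass is $1$,
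\begin{align*}
\frac34={}&\int_r^1t\,c(t)\,a(1-t)\,\dd t+\int_0^ra(s)\,(1-s)\,c(1-s)\,\dd s\\
&+\int_0^r\!\!\int_r^1a(s)\,(t-s)\,w(t-s)\,a(1-t)\,\dd t\,\dd s.
\end{align*}
In particular $\beta<\infty$. Here $w(t)=t^{-5/2}/\sqrt{2\pi}$. As $r\to0$, the right-hand side equals
$$
\alpha\beta+\frac{\alpha(\sqrt2\,\alpha-\beta)}{\Gamma(3/4)\Gamma(5/4)}\,r^{1/4}+o(r^{1/4}).
$$
Thus $\alpha\beta=\frac34$ and $\beta=\sqrt2\,\alpha$, so that $2^{-1/4}\alpha=\sqrt{3/8}$.

\step{Step 4.}
The second column of $M(t)$ has entries $t^2$ and $t^3/3$. Take the Laplace transform of~\eqref{eq:Fmatrix} with $k=1$ at $\lambda=1$. By Lemma~\ref{lem:eigen} and~\eqref{eq:r0},
$$
\hat V_1^F(1)=2^{-1/4}\left(\frac{5\sqrt\pi}{12}\,\alpha+\sqrt{2\pi}\,\beta\Bigl(\frac1{16}+\frac5{48}\Bigr)\right)=2^{-1/4}\alpha\,\Gamma(5/2).
$$
By scaling, $V_1^F(T)$ is a multiple of $T^{3/2}$. The multiple is therefore $\sqrt{3/8}$.
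\end{proof}

\subsection{Proof of Theorem~\ref{theo:convex} and Corollary~\ref{cor:ibm}}
Convolution with $\sqrt t$ maps $t^{p-1}/\Gamma(p)$ to $\frac{\sqrt\pi}2\,t^{p+1/2}/\Gamma(p+\frac32)$. So Theorem~\ref{theo:langevin}, together with~\eqref{eq:gamma0} and Proposition~\ref{prop:V1}, gives
$$
V_k^F(1)=\frac{9\sqrt6}{20}\,\frac{(5\sqrt\pi/12)^k}{k!\,\Gamma\left(\frac32k+1\right)},\qquad
V_k^P(1)=\frac{\sqrt\pi}2\,\frac{(5\sqrt\pi/12)^k}{k!\,\Gamma\left(\frac32k+\frac32\right)},
$$
$$
V_k^L(1)=\left(\frac{\sqrt\pi}{12}\right)^{k+1}\frac{5^{k+1}+(-1)^k}{(k+1)!\,\Gamma\left(\frac32k+\frac32\right)}.
$$
Corollary~\ref{cor:ibm} follows from the first formula and~\eqref{eq:tsirelson}. It remains to identify the three sets of functions.

\step{Case $\CC_{BM}$.}
The members of this set are the functions $-t+2\int(t-s)_+\,\nu(\dd s)$, where $\nu$ is a probability measure on $[0,1]$. The isometry $\varphi\mapsto\int_0^1\varphi(1-t)\,\dd W(t)$ sends $(\cdot-s)_+$ to $X_F(1-s)$. So $\CC_{BM}$ is congruent to $2K_{X_F}$, and $V_k(\CC_{BM})=2^kV_k^F(1)$.

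\step{Case $\CC_{BB}$.}
This set is the projection of $\CC_{BM}$ onto the orthogonal complement of the constants. The same isometry sends $1$ to $W(1)$, so the projection corresponds to conditioning on $W(1)=0$. Hence $V_k(\CC_{BB})=2^kV_k^P(1)$.

\step{Case $\CC_{per}$.}
Let $\Psi$ be the $1$-periodic function equal to $-\frac12(t^2-t+\frac16)$ on $[0,1]$. Then $\Psi''=\delta_0-1$ on the circle, so $\CC_{per}$ is the closed convex hull of the translates of $\Psi$. The derivative of the process $s\mapsto\int_0^1\Psi(t-s)\,\dd W(t)$ is the Brownian bridge $W(s)-sW(1)$ minus its average over $[0,1]$. The velocity of $X_L$ has the same law. Hence $V_k(\CC_{per})=V_k^L(1)$. \hfill$\Box$

\end{document}
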